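\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{remark}
\newtheorem*{Rem*}{\textsc{Remark}}
\newcommand{\e}{\varepsilon}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{An Elementary Proof of the\\ Deformed Thermodynamic Bethe Ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Masoero's theorem that the Stokes multipliers of the cubic oscillator solve the Deformed TBA when the linear coefficient $a$ of the potential is small. Completing a square replaces both the reality theorem for the PT-symmetric spectrum and the perturbation argument in $a$, and the integral equations follow from a single residue. The proof covers all complex $a$ with $|a|\le 4$.
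\end{abstract}

\section{Introduction}

We consider the cubic oscillator
\begin{equation}\label{eq:schr}
\psi''(\lambda)=V(\lambda;a,b)\,\psi(\lambda)\,,\qquad V(\lambda;a,b)=4\lambda^3-a\lambda-b\,.
\end{equation}
For $a=0$, Dorey and Tateo \cite{DT} found that its Stokes multipliers are governed by Zamolodchikov's Thermodynamic Bethe Ansatz \cite{Z}. Masoero \cite[Theorem 2]{M} extended this to small complex $a$, where the single equation becomes a system of five, the Deformed TBA:
\begin{equation}\label{eq:dtba}
\chi_l(\sigma)=\int_{-\infty}^{+\infty}\varphi_l(\sigma-\sigma')\Lambda_l(\sigma')\,d\sigma'\,,\quad
\sigma\in\bb{R}\,,\ l\in\bb{Z}_5=\{-2,\dots,2\}\,.
\end{equation}
The kernels are
\begin{equation}\label{eq:kernels}
\varphi_l(\sigma)=\frac{\sqrt3}{\pi}\,\frac{N_l(\sigma)}{1+2\cosh2\sigma}\,,\qquad
N_l(\sigma)=\begin{cases}
2\cosh\sigma\,,& l=0\,,\\
-e^{\mp9\sigma/5}\,,& l=\pm1\,,\\
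-e^{\mp3\sigma/5}\,,& l=\pm2\,.
\end{cases}
\end{equation}
The unknowns are built from the pseudo-energies $\e_k$, which are logarithms of Stokes multipliers (see Section 4). With $\omega=e^{2\pi i/5}$,
\begin{equation}\label{eq:defs}
\begin{aligned}
\delta_k(\vartheta)&=\e_k(\vartheta)-Ae^{\vartheta}+Ba\,\omega^{-k}e^{\vartheta/5}\,,&\qquad
\chi_l&=\sum_{k\in\bb{Z}_5}\omega^{kl}\delta_k\,,\\
L_k(\vartheta)&=\ln\big(1+e^{-\e_k(\vartheta)}\big)\,,&
\Lambda_l&=\sum_{k\in\bb{Z}_5}\omega^{kl}L_k\,,
\end{aligned}
\end{equation}
where
\begin{equation}\label{eq:AB}
A=\frac{\sqrt{\pi/3}\;\Gamma(1/3)}{2^{2/3}\,\Gamma(11/6)}\,,\qquad
B=\frac{\sqrt{3\pi}\;\Gamma(2/3)}{2^{1/3}\,\Gamma(1/6)}\,.
\end{equation}
These constants correct a misprint. The arXiv text of \cite{M} has $A/2$ and $B/2$, and the sign of the $B$ term varies between its formulas. The normalization $\delta_k(+\infty)=0$ imposed there forces (\ref{eq:defs}) and (\ref{eq:AB}), as Theorem \ref{thm:Y}(ii) below shows.

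The proof in \cite{M} has three analytic steps. Zeros of the Stokes multipliers are excluded by the reality theorem of Dorey, Dunning and Tateo \cite{DDT} and Shin \cite{Sh2}, followed by a perturbation from $a=0$. The behaviour at large $b$ is quoted from the WKB literature. Finally, a difference equation is inverted by an existence and uniqueness argument. Later work gives a more direct proof of the reality theorem \cite{GG}, a complete treatment of related difference equations \cite{HR} (see also \cite{TW}), and TBA equations for general polynomial potentials \cite{IMS}. We know of no later proof that simplifies Masoero's argument itself.

We replace the three steps as follows.
\begin{itemize}
\item One only needs a half-plane free of zeros, and reality of the spectrum plays no role. On the line $\re\lambda=\frac13$ the real part of $-V$ is a harmonic potential, so completing a square gives such a half-plane for all $|a|\le4$ at once.
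\item With no perturbation to control, the asymptotics are needed only for fixed $a$. They follow from one estimate on a half-line without turning points.
\item The function $\chi_l$ is already given, so there is nothing to construct and no uniqueness to prove. We insert it in the right-hand side of (\ref{eq:dtba}), and the integral reduces to one residue.
\end{itemize}
All three steps are proved in full. The only result on (\ref{eq:schr}) that we quote is the existence of the subdominant solution, which underlies the definition of the Stokes multipliers.

The individual tools are not new. The Wronskian algebra is that of Sibuya \cite{S} and of \cite{DT}. Energy identities are a standard way to confine eigenvalues of the cubic oscillator \cite{Sh1,GG}. Ramond \cite{R} combines one on a half-line with a displaced base point and a completed square, to prove reality of the spectrum for a range of real $a$. Lemma \ref{lem:lg} is a case of the Liouville--Green approximation \cite[Chapter 6]{O}; compare \cite[Theorem 19.1]{S}, and \cite{GG}, which takes the same half-line route for $a=0$. The difference equation satisfied by the kernels was observed in \cite{M}.

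Section 2 expresses the monodromy data through Wronskians. Section 3 contains the Y-system and the two analytic properties of its solution that we use. Section 4 proves (\ref{eq:dtba}). The Appendix states the existence theorem.

\section{The monodromy data}

Fractional powers are principal throughout. Let $y(\lambda;a,b)$ be the subdominant solution of (\ref{eq:schr}) (see the Appendix). It is entire in its three arguments, and
\begin{equation}\label{eq:y}
y\sim\lambda^{-3/4}\exp\Big(-\frac45\lambda^{5/2}+\frac a2\lambda^{1/2}\Big)\,,\qquad
\frac{y'}{y}\sim-2\lambda^{3/2}
\end{equation}
as $\lambda\to\infty$ in closed subsectors of $|\arg\lambda|<\frac{3\pi}5$. The functions
$$
y_k(\lambda)=\omega^{-2k}\,y(\omega^{-k}\lambda;\omega^{-2k}a,\omega^{-3k}b)\,,\qquad k\in\bb{Z}_5\,,
$$
also solve (\ref{eq:schr}). Their Wronskians $W_{j,k}=y_jy_k'-y_j'y_k$, with indices read modulo 5, satisfy
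\begin{equation}\label{eq:W}
W_{j+1,k+1}(a,b)=W_{j,k}(\omega^{-2}a,\omega^{-3}b)\,,\qquad W_{k,k+1}=-4i\,.
\end{equation}
The first identity is the chain rule. For the second it then suffices to take $k=0$ and let $\lambda\to+\infty$, where (\ref{eq:y}) gives $y_0y_1\sim-i\lambda^{-3/2}$ and $y_1'/y_1-y_0'/y_0\sim4\lambda^{3/2}$.

\begin{Def}
The normalized Stokes multiplier is the entire function
$$Y(a,b)=\frac{W_{-1,1}(a,b)}{4i}\,.$$
\end{Def}

\begin{Rem*}
This is the function $-R_0$ of \cite{M}, defined there through the limits $w_k$ of a ratio $f/g$ of independent solutions along $\arg\lambda=2\pi k/5$. Indeed, $y_k/y_{k+1}\to0$ on that ray, so $w_k=W[f,y_k]/W[g,y_k]$, where $W[\cdot,\cdot]$ is the Wronskian. For generic $g$ we get $w_j-w_k=W[f,g]\,W_{j,k}/(W[g,y_j]\,W[g,y_k])$. Hence, by (\ref{eq:W}),
$$
R_0=\frac{(w_1-w_{-1})(w_{-2}-w_2)}{(w_1-w_2)(w_{-2}-w_{-1})}
=\frac{W_{1,-1}W_{-2,2}}{W_{1,2}W_{-2,-1}}=-Y\,.
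$$
\end{Rem*}

\section{Y-system}

By (\ref{eq:W}), the Pl\"ucker identity $W_{1,3}W_{2,4}=W_{1,2}W_{3,4}+W_{1,4}W_{2,3}$, divided by $-16$, is Sibuya's relation
$$
Y(\omega a,\omega^{-1}b)\,Y(\omega^{-1}a,\omega b)=1+Y(a,b)\,.
$$
For the functions $Y_k(\vartheta)=Y(\omega^{-k}a,e^{6\vartheta/5})$ it becomes the Deformed Y-system
\begin{equation}\label{eq:Ysystem}
Y_{k-1}\Big(\vartheta-\frac{i\pi}3\Big)\,Y_{k+1}\Big(\vartheta+\frac{i\pi}3\Big)=1+Y_k(\vartheta)\,.
\end{equation}

\subsection{Analytic Properties of $Y$}

\begin{Thm}\label{thm:Y}\leavevmode
\begin{itemize}
\item[(i)] If $|a|\le4$ and $\re b>-\frac{11}{27}$, then $Y(a,b)\ne0$.
\item[(ii)] For each fixed $a\in\bb{C}$, as $b\to\infty$, uniformly in $|\arg b|\le\frac{3\pi}5$,
$$Y(a,b)\sim\exp\big(Ab^{5/6}-Ba\,b^{1/6}\big)\,.$$
\end{itemize}
\end{Thm}

\begin{proof}
(i) Suppose $Y(a,b)=0$. Then $y_1$ and $y_{-1}$ are proportional. By (\ref{eq:y}), the nonzero function $u(x)=y_1(\frac13+ix)$ and its derivative decay exponentially at both ends of the real line. Write $a=a_1+ia_2$ with $a_1,a_2$ real. Then $u''=qu$, where $q(x)=-V(\frac13+ix;a,b)$ and
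$$
\re q=4x^2-a_2x+\frac{a_1}3-\frac4{27}+\re b\,.
$$
Put $p=2x-\frac{a_2}4$. Integration by parts over $\bb{R}$ gives $\int(|u'|^2+q|u|^2)=0$ and $\int|u'+pu|^2=\int\big(|u'|^2+(p^2-2)|u|^2\big)$. Therefore
$$
0=\int|u'+pu|^2+\Big(\frac{50}{27}+\frac{a_1}3-\frac{a_2^2}{16}+\re b\Big)\int|u|^2\,.
$$
Since $a_2^2\le16-a_1^2$, the bracket is at least $(\frac{a_1}4+\frac23)^2+\frac{11}{27}+\re b>0$. This is a contradiction.

(ii) We evaluate $W_{-1,1}$ at $\lambda=0$, applying Lemma \ref{lem:lg} below to $y_{\pm1}$. The parameters are $\omega^{\mp2}a$ and $E_\pm=-\omega^{\mp3}b=e^{\mp i\pi/5}b$. We have $|\arg E_\pm|\le\frac{4\pi}5$ and
$$
E_\pm^{5/6}=e^{\mp\frac{i\pi}6}b^{5/6}\,,\quad
\omega^{\mp2}E_\pm^{1/6}=e^{\mp\frac{5i\pi}6}b^{1/6}\,,\quad
-\omega^{\mp1}E_\pm^{1/2}=\pm ib^{1/2}\,.
$$
The lemma thus gives
$$
y_{-1}(0)\,y_1(0)\sim2b^{-1/2}\exp\big(Ab^{5/6}-Ba\,b^{1/6}\big)\,,\qquad
\frac{y_{\pm1}'(0)}{y_{\pm1}(0)}\sim\pm ib^{1/2}\,.
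$$
The claim follows from $4iY=y_{-1}y_1\,(y_1'/y_1-y_{-1}'/y_{-1})$.
\end{proof}

\begin{Lem}\label{lem:lg}
Fix $a\in\bb{C}$. As $E\to\infty$, uniformly in $|\arg E|\le\frac{4\pi}5$, the solution $y=y(\,\cdot\,;a,-E)$ satisfies
$$
y(0)\sim\sqrt2\,E^{-1/4}\exp\frac{AE^{5/6}+BaE^{1/6}}{\sqrt3}\,,\qquad
\frac{y'(0)}{y(0)}\sim-E^{1/2}\,.
$$
\end{Lem}

\begin{proof}
For $x\ge0$ put $Q=4x^3+E$ and $r=x+|E|^{1/3}$. Then $|\arg Q|\le\frac{4\pi}5$, the modulus $|Q|$ is comparable to $r^3$, and $V=Q-ax=Q\,(1+O(r^{-2}))$. So for large $E$ the potential avoids $(-\infty,0]$, and $\re\sqrt V>0$. The function
$$
S(x)=-\frac45x^{5/2}+\frac a2x^{1/2}+\int_x^\infty\Big(\sqrt{V(t)}-2t^{3/2}+\frac a{4\sqrt t}\Big)dt
$$
has $S'=-\sqrt V$, so $\re S$ is decreasing. Define $h$ and $\eta$ by
$$
y=\sqrt2\,V^{-1/4}e^{S}h\,,\qquad h'=\sqrt V\,\eta\,.
$$
Wherever $h\neq0$ we have
\begin{equation}\label{eq:logder}
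\frac{y'}{y}=-\sqrt V\Big(1+\frac{V'}{4V^{3/2}}-\frac\eta h\Big)\,,
\end{equation}
so (\ref{eq:y}) says that $h\to1$ and $\eta\to0$ as $x\to+\infty$. Equation (\ref{eq:schr}) becomes
$$
\eta'-2\sqrt V\,\eta=-\rho h\,,\qquad
\rho=\frac{5V'^2}{16V^{5/2}}-\frac{V''}{4V^{3/2}}=O(r^{-7/2})\,.
$$
The left-hand side equals both $e^{-2S}(e^{2S}\eta)'$ and $(\eta-2h)'$. Integrating the two forms,
$$
\eta(x)=\int_x^\infty e^{2S(t)-2S(x)}\rho h\,dt\,,\qquad
2\,(h(x)-1)=\eta(x)-\int_x^\infty\rho h\,dt\,.
$$
Hence $|\eta|$ and $|h-1|$ are at most $\mu M$, where $M=\sup|h|<\infty$ and $\mu=\int_0^\infty|\rho|=O(|E|^{-5/6})$. In particular $M\le1+\mu M$, so $M\le2$ for large $E$. Thus $h(0)\to1$ and $\eta(0)\to0$ as $E\to\infty$. By (\ref{eq:logder}) this proves the second formula, and it gives $y(0)\sim\sqrt2E^{-1/4}e^{S(0)}$.

It remains to compute $S(0)$. From $\sqrt V=\sqrt Q-ax/(2\sqrt Q)+O(r^{-5/2})$ we get $S(0)=I(E)+aJ(E)+O(|E|^{-1/2})$, with
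$$
I(E)=\int_0^\infty\big(\sqrt Q-2x^{3/2}\big)dx\,,\qquad
J(E)=\int_0^\infty\Big(\frac1{4\sqrt x}-\frac x{2\sqrt Q}\Big)dx\,.
$$
Rescaling $x$ for $E>0$ and continuing analytically, $I(E)=I(1)E^{5/6}$ and $J(E)=J(1)E^{1/6}$. The derivatives at $E=1$ are Beta integrals:
\begin{align*}
\frac56I(1)&=\frac12\int_0^\infty\frac{dx}{(4x^3+1)^{1/2}}
=\frac{\Gamma(1/3)\Gamma(1/6)}{6\cdot4^{1/3}\,\Gamma(1/2)}\,,\\
\frac16J(1)&=\frac14\int_0^\infty\frac{x\,dx}{(4x^3+1)^{3/2}}
=\frac{\Gamma(2/3)\Gamma(5/6)}{12\cdot4^{2/3}\,\Gamma(3/2)}\,.
\end{align*}
Since $\Gamma(1/6)\Gamma(5/6)=2\pi$, we obtain $I(1)=A/\sqrt3$ and $J(1)=B/\sqrt3$.
\end{proof}

\section{Deformed TBA}

Let $|a|\le4$ and let $\Sigma$ be the closed strip $|\im\vartheta|\le\frac\pi3$. By Theorem \ref{thm:Y}(i), $Y(\omega^{-k}a,b)$ has a holomorphic logarithm on $\re b>-\frac{11}{27}$. Substituting $b=e^{6\vartheta/5}$ defines the pseudo-energy
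$$\e_k(\vartheta)=\ln Y_k(\vartheta)\,.$$
It is holomorphic near $\Sigma$ and bounded on $\Sigma\cap\{\re\vartheta\le K\}$ for every $K$.

Define $\delta_k$ by (\ref{eq:defs}). Theorem \ref{thm:Y}(ii) says that $e^{\delta_k}\to1$ uniformly as $\re\vartheta\to+\infty$ in $\Sigma$. By continuity $\delta_k$ tends to a fixed multiple of $2\pi i$, and we choose the logarithm that makes this limit zero. Then $\delta_k$ and $\chi_l$ are bounded on $\Sigma$. By (\ref{eq:Ysystem}), $1+Y_k$ has no real zeros, and we take for $L_k$ the continuous branch on $\bb{R}$ that vanishes at $+\infty$. These are the branches used in \cite{M}.

\begin{Thm}\label{thm:dtba}
For every $a\in\bb{C}$ with $|a|\le4$, the Deformed TBA (\ref{eq:dtba}) holds.
\end{Thm}

\begin{proof}
Under $(k,\vartheta)\mapsto(k\pm1,\vartheta\pm\frac{i\pi}3)$, the function $e^\vartheta$ is multiplied by $e^{\pm i\pi/3}$ and $\omega^{-k}e^{\vartheta/5}$ by $e^{\mp i\pi/3}$. As $2\cos\frac\pi3=1$, both drop out of the logarithm of (\ref{eq:Ysystem}), leaving
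$$
\delta_{k+1}\Big(\sigma+\frac{i\pi}3\Big)+\delta_{k-1}\Big(\sigma-\frac{i\pi}3\Big)-\delta_k(\sigma)=L_k(\sigma)\,,\qquad\sigma\in\bb{R}\,.
$$
No multiple of $2\pi i$ appears, because both sides are continuous and vanish at $+\infty$. Multiplying by $\omega^{kl}$ and summing over $k$ gives $D_l\chi_l=\Lambda_l$, where
$$
(D_lF)(\vartheta)=\omega^{-l}F\Big(\vartheta+\frac{i\pi}3\Big)+\omega^{l}F\Big(\vartheta-\frac{i\pi}3\Big)-F(\vartheta)\,.
$$
Now apply Lemma \ref{lem:res} below with $F=\chi_l$.
\end{proof}

\begin{Lem}\label{lem:res}
If $F$ is holomorphic near $\Sigma$ and bounded on $\Sigma$, then
$$
\int_{-\infty}^{+\infty}\varphi_l(\sigma-\sigma')\,(D_lF)(\sigma')\,d\sigma'=F(\sigma)\,,\qquad\sigma\in\bb{R}\,,\ l\in\bb{Z}_5\,.
$$
\end{Lem}

\begin{proof}
By (\ref{eq:kernels}), $\varphi_l(z)=O(e^{-|\re z|/5})$ as $|\re z|\to\infty$, and the only poles of $\varphi_l$ in $|\im z|<\frac{2\pi}3$ are simple ones at $\pm\frac{i\pi}3$. At $z=\frac{i\pi}3$ we have $N_l=\omega^l$ and $(1+2\cosh2z)'=2\sqrt3\,i$, so the residue there is $\omega^l/(2\pi i)$.

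Moreover $D_l\varphi_l=0$. Indeed, $1+2\cosh2z=\sinh3z/\sinh z$, so $\varphi_l$ is a linear combination of the functions $e^{(6l/5+n)z}/\sinh3z$ with $n=\pm2,\pm4$. The operator $D_l$ multiplies each of these by $-2\cos\frac{n\pi}3-1=0$.

Split the integral into the three terms of $D_lF$, and in each call the argument of $F$ by the name $\sigma-z$. With $G(z)=F(\sigma-z)$, the integral is
$$
\omega^{-l}\!\!\int\limits_{\bb{R}-\frac{i\pi}3}\!\!\varphi_l\Big(z+\frac{i\pi}3\Big)G\,dz
+\omega^{l}\!\!\int\limits_{\bb{R}+\frac{i\pi}3}\!\!\varphi_l\Big(z-\frac{i\pi}3\Big)G\,dz
-\int\limits_{\bb{R}}\varphi_l(z)\,G\,dz\,.
$$
Move all three contours to $\bb{R}+\frac{i\pi}6$, as the decay of $\varphi_l$ and the boundedness of $G$ allow. Only the first crosses a pole, at $z=0$, and this contributes $G(0)=F(\sigma)$. On the common contour the integrands add up to $(D_l\varphi_l)\,G=0$.
\end{proof}

\begin{Rem*}
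The same residue leads back from the integral equation to the difference equation. Let $f$ be bounded and holomorphic on $|\im z|<2\tau$, with $0<\tau\le\frac\pi6$, and continue $F(\vartheta)=\int_{\bb{R}}\varphi_l(\vartheta-z)f(z)\,dz$ analytically by moving the contour. Then $F(\sigma+\frac{i\pi}3)$ is an integral over $\bb{R}+i\tau$, while $F(\sigma-\frac{i\pi}3)$ and $F(\sigma)$ are integrals over $\bb{R}-i\tau$. Lowering the first contour across $z=\sigma$ and using $D_l\varphi_l=0$ gives $(D_lF)(\sigma)=f(\sigma)$.
\end{Rem*}

\subsection{The case $a=0$}

Here the five pseudo-energies coincide, so $\chi_l=\Lambda_l=0$ for $l\ne0$. The remaining equation is that of \cite{Z,DT}:
$$
\e_0(\sigma)=Ae^\sigma+\int_{-\infty}^{+\infty}\varphi_0(\sigma-\sigma')\ln\big(1+e^{-\e_0(\sigma')}\big)\,d\sigma'\,.
$$

\section{Concluding Remarks}

The bound $|a|\le4$ enters only through Theorem \ref{thm:Y}(i). The rest of the argument applies to any $a$ for which the five functions $Y(\omega^{-k}a,\cdot)$ have no zeros in the closed sector $|\arg b|\le\frac{2\pi}5$, vertex included. The problem of finding where the assumptions behind the Deformed TBA break down was raised in \cite{M}. Theorem \ref{thm:dtba} supplies an explicit disc of validity, but we do not claim that its radius is optimal.

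\section{Appendix}

The solution $y$ of Section 2 is provided by the following classical theorem of Hsieh and Sibuya. It is \cite[Theorem 6.1]{S} for a cubic polynomial, after the change of variable $t=4^{1/5}\lambda$ that makes the potential monic.

\begin{Thm*}
Equation (\ref{eq:schr}) has a solution $y(\lambda;a,b)$, entire in $(\lambda,a,b)$, which for each fixed $(a,b)$ satisfies (\ref{eq:y}) as $\lambda\to\infty$ in any closed subsector of $|\arg\lambda|<\frac{3\pi}5$.
\end{Thm*}

This statement concerns large $\lambda$ at fixed parameters. It makes no assertion about zeros of the Stokes multipliers or about their behaviour at large $b$.

\begin{thebibliography}{DDT01}

\bibitem[DDT01]{DDT} P. Dorey, C. Dunning and R. Tateo. Spectral equivalences, Bethe ansatz equations, and reality properties in PT-symmetric quantum mechanics. \emph{J. Phys. A} 34 (2001), 5679--5704.

\bibitem[DT99]{DT} P. Dorey and R. Tateo. On the relation between Stokes multipliers and the T-Q systems of conformal field theory. \emph{Nucl. Phys. B} 563 (1999), 573--602.

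\bibitem[GG13]{GG} I. Giordanelli and G. M. Graf. The real spectrum of the imaginary cubic oscillator: an expository proof. arXiv:1310.7767.

\bibitem[HR17]{HR} L. Hilfiker and I. Runkel. Existence and uniqueness of solutions to Y-systems and TBA equations. arXiv:1708.00001.

\bibitem[IMS18]{IMS} K. Ito, M. Mari\~no and H. Shu. TBA equations and resurgent Quantum Mechanics. arXiv:1811.04812.

\bibitem[Mas10]{M} D. Masoero. Y-system and Deformed Thermodynamic Bethe Ansatz. \emph{Lett. Math. Phys.} 94 (2010), 151--164. arXiv:1005.1046.

\bibitem[Olv74]{O} F. W. J. Olver. \emph{Asymptotics and Special Functions}. Academic Press, 1974.

\bibitem[Ram26]{R} T. Ramond. Odd PT-symmetric oscillators: counting and reality of the spectrum through cross-ratios. arXiv:2612.06010.

\bibitem[Shi00]{Sh1} K. C. Shin. On the eigenproblems of PT-symmetric oscillators. arXiv:math-ph/0007006.

\bibitem[Shi02]{Sh2} K. C. Shin. On the reality of the eigenvalues for a class of PT-symmetric oscillators. \emph{Commun. Math. Phys.} 229 (2002), 543--564.

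\bibitem[Sib75]{S} Y. Sibuya. \emph{Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient}. North-Holland, 1975.

\bibitem[TW96]{TW} C. A. Tracy and H. Widom. Proofs of two conjectures related to the thermodynamic Bethe Ansatz. \emph{Commun. Math. Phys.} 179 (1996), 667--680.

\bibitem[Zam90]{Z} Al. B. Zamolodchikov. Thermodynamic Bethe ansatz in relativistic models: scaling 3-state Potts and Lee--Yang models. \emph{Nucl. Phys. B} 342 (1990), 695--720.

\end{thebibliography}

\end{document}
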